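\documentclass[11pt]{amsart}
\usepackage{amssymb, mathtools, stmaryrd}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\def\F{\mathbb F}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cR{\mathcal R}
\def\KL{\mathfrak K}
\def\gr{\operatorname{gr}}
\def\cs{\mathbin\#}
\newcommand{\cl}[1]{\llbracket #1 \rrbracket}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{org}{Organization}

\title{Every countable order occurs in the knot Floer filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The invariant $\varepsilon$ determines a totally ordered quotient of the smooth concordance group, whose Archimedean classes index the knot Floer filtration. We show that this indexing set contains $\Q$, and therefore every countable total order. The classes that we find are represented by topologically slice knots of slice genus one.
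\end{abstract}
\maketitle

\section{Introduction}

The smooth \emph{concordance group} $\cC$ consists of the oriented knots in $S^3$, with two knots identified when they are the ends of a smooth annulus in $S^3 \times [0,1]$. Addition is connected sum, and the negative $-K$ of a knot is its reversed mirror image. The knots that bound locally flat disks in $B^4$ are called \emph{topologically slice}, and they form a subgroup of $\cC$.

From the knot Floer complex of Ozsv\'ath--Szab\'o \cite{OSknot} and Rasmussen \cite{Ras}, Hom \cite{Hom} constructed a totally ordered abelian group $\cF$ and a surjective homomorphism
\[ \cC \to \cF, \qquad K \mapsto \cl K, \]
whose kernel consists of the knots with $\varepsilon(K) = 0$. Each Archimedean class of $\cF$ determines a subgroup of $\cC$, and these subgroups make up the \emph{knot Floer filtration}. Its \emph{indexing set} is the ordered set of Archimedean classes.

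Hom showed that the indexing set contains $\N$. Hancock, Hom, and Newman \cite{HHN} enlarged this to $\N \times \Z$, ordered lexicographically, and Tobin \cite{Tob} found a copy of $\N \times \N$ represented by topologically slice knots. To our knowledge these are the strongest earlier results. None of these orders contains a densely ordered subset. Our main theorem provides one. We write $g \ll h$ if $ng < h$ for all $n \in \N$.

\begin{Theorem} \label{thm:main}
There are topologically slice knots $K_\lambda$ of smooth slice genus one, indexed by the rational numbers $\lambda > 2$, such that
\[ 0 < \cl{K_\lambda} \ll \cl{K_{\lambda'}} \qquad \text{whenever } \lambda < \lambda'. \]
Consequently, a totally ordered set embeds in the indexing set of the knot Floer filtration if and only if it is countable. The same is true for the filtration restricted to topologically slice knots.
\end{Theorem}

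This settles which order types the indexing set contains. The number $\lambda$ is the value on $K_\lambda$ of an invariant defined for all knots, which we call the \emph{slope}. Its range can be determined exactly.

\begin{Theorem} \label{thm:slope}
There is a concordance invariant $\Lambda$, depending only on the Archimedean class of $\cl K$, with the following properties.
\begin{enumerate}
\item $\Lambda(K \cs K') \leq \max\{\Lambda(K), \Lambda(K')\}$, and $\Lambda(K) < \Lambda(K')$ implies $|\cl K| \ll |\cl{K'}|$.
\item The set of values of $\Lambda$ is $\Q \cap [2, \infty)$, and $\Lambda(K_\lambda) = \lambda$.
\item The subgroups $\cC_\lambda = \{K \mid \Lambda(K) \leq \lambda\}$, for real $\lambda \geq 2$, exhaust $\cC$. Whenever $\lambda < \lambda'$, the quotient $\cC_{\lambda'}/\cC_\lambda$ contains a subgroup $\Z^\infty$ generated by topologically slice knots.
\end{enumerate}
\end{Theorem}

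Thus $\cC$ has a filtration indexed by a ray of real numbers in which every quotient has infinite rank. By comparison, the solvable filtration of Cochran, Orr, and Teichner \cite{COT} and the bipolar filtration of Cochran, Harvey, and Horn \cite{CHH} have discrete indexing sets.

The arguments of \cite{HHN} and \cite{Tob} compute tensor products of staircase complexes by explicit changes of basis. We only estimate these products. A staircase is the free resolution of a monomial ideal, a viewpoint used in \cite{BLZ} and \cite{CZZ}, and multiplication of ideals bounds a tensor product from above. It follows that the lattice path that best approximates a line from one side cuts out a convex subgroup of $\cF$. There is one such subgroup for each slope.

To show that these subgroups are distinct, we need pairs of $L$-space knots whose staircases follow a prescribed line just before they separate. We obtain them from two $1$-bridge braids that differ by a crossing change, using the results of Greene, Lewallen, and Vafaee \cite{GLV} and of Chen and Hanselman \cite{CH}. As in \cite{Hom} and \cite{Tob}, we pass to topologically slice knots by replacing a trefoil companion with its Whitehead double.

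Theorem \ref{thm:main} identifies the indexing set up to mutual embeddability, but not up to isomorphism. We do not know whether the whole set is densely ordered, or whether it has a least nonzero element.

\begin{org}
Section \ref{sec:background} collects the results that we quote and fixes notation for staircases. Section \ref{sec:tensor} bounds a tensor product of staircases from both sides. In Section \ref{sec:ordering} we use these bounds to define the slope and to estimate it for a difference of staircases. Section \ref{sec:floer} describes the staircases of our $1$-bridge braid satellites, and Section \ref{sec:archimedean} proves the two theorems. Coefficients are in $\F = \Z/2\Z$.
\end{org}

\section{Background} \label{sec:background}

\subsection{Knot Floer complexes and local equivalence}
We use the description of $\cF$ given by Dai, Hom, Stoffregen, and Truong \cite{DHST}. Let $\cR = \F[U,V]/(UV)$, with a bigrading $(\gr_U, \gr_V)$ in which $U$ has degree $(-2,0)$ and $V$ has degree $(0,-2)$. A \emph{knot-like complex} is a finitely generated, free, bigraded complex $C$ over $\cR$ such that $H_*(C/U)$ modulo $V$-torsion is a copy of $\F[V]$ in $\gr_U = 0$, and likewise with $U$ and $V$ exchanged. A \emph{local map} is a chain map that preserves $\gr_U$, is homogeneous for $\gr_V$, and induces an isomorphism on $H_*(C/U)$ modulo torsion. Write $C \leq C'$ if there is a local map $C \to C'$. Two complexes are \emph{locally equivalent} if $C \leq C' \leq C$.

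Given nonzero integers $a_1, \ldots, a_{2n}$, the \emph{standard complex} $C(a_1, \ldots, a_{2n})$ has generators $e_0, \ldots, e_{2n}$ and one arrow between $e_{i-1}$ and $e_i$ for each $i$. The arrow has coefficient $U^{|a_i|}$ for $i$ odd and $V^{|a_i|}$ for $i$ even. It points to $e_{i-1}$ if $a_i > 0$ and to $e_i$ if $a_i < 0$. The class of $e_0$ generates $H_*(C/U)$ modulo torsion.

\begin{theorem}[\cite{DHST}] \label{thm:DHST}
The local equivalence classes of knot-like complexes form a totally ordered abelian group $\KL$ under tensor product. Each knot-like complex is locally equivalent to a unique standard complex, which is a direct summand of it up to homotopy equivalence. Standard complexes are ordered lexicographically, where sequences are padded with zeros and the integers are ordered by
\[ -1 <^! -2 <^! -3 <^! \cdots <^! 0 <^! \cdots <^! 3 <^! 2 <^! 1. \]
Reducing the knot Floer complex modulo $UV$ identifies $\cF$ with an ordered subgroup of $\KL$.
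\end{theorem}

\subsection{Convex subgroups}
Let $G$ be a totally ordered abelian group, and put $|g| = \max\{g, -g\}$. Two elements are \emph{Archimedean equivalent} if the absolute value of each is bounded by a multiple of the absolute value of the other. The equivalence classes are totally ordered by comparing absolute values. The level of the knot Floer filtration indexed by a class consists of the knots whose class is at most that one.

A subgroup $H \subset G$ is \emph{convex} if $|g| \leq |h|$ and $h \in H$ imply $g \in H$. A convex subgroup is a union of Archimedean classes, and
\begin{equation} \label{eqn:convex}
h \in H,\ g \notin H \implies |h| \ll |g|.
\end{equation}

\subsection{Notation for staircases}
A \emph{profile} is a strictly increasing sequence of integers $x = (x_k)_{k \geq 0}$ with $x_0 = 0$. An index $k$ is a \emph{corner} of $x$ if $k = 0$ or $x_k - x_{k-1} \geq 2$. A profile is \emph{finite} if it has finitely many corners. We write $x < y$ for the lexicographic order, and $x \preceq y$ if $x_k \leq y_k$ for all $k$.

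Let $x$ be a finite profile with corners $0 = k_0 < \cdots < k_n$, and set
\[ u_i = k_i - k_{i-1}, \qquad v_i = x_{k_i} - x_{k_i - 1} - 1. \]
The \emph{staircase} of $x$ is $C_x = C(u_1, -v_1, \ldots, u_n, -v_n)$, so that
\begin{equation} \label{eqn:staircase}
\partial e_{2i-1} = U^{u_i} e_{2i-2} + V^{v_i} e_{2i}, \qquad \partial e_{2i} = 0.
\end{equation}
We denote its class in $\KL$ by $[x]$. No symmetry is required of $x$.

\begin{lemma} \label{lem:lex}
If $x < y$ are finite profiles, then $[x] < [y]$.
\end{lemma}

\begin{proof}
The first index $k$ at which $x_k \neq y_k$ is a corner of $y$, say $k = k_i$. The two standard sequences agree in their first $2i-2$ entries. If $k$ is a corner of $x$, then $u_i$ is the same for both profiles and $v_i$ is smaller for $x$. Otherwise $u_i$ is larger for $x$, or the sequence of $x$ has ended. In each case Theorem \ref{thm:DHST} gives $[x] < [y]$.
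\end{proof}

\subsection{$L$-space knots and satellites}
An \emph{$L$-space knot} is a knot with a positive surgery $Y$ satisfying $\dim \widehat{HF}(Y) = |H_1(Y)|$. By Ozsv\'ath and Szab\'o \cite{OSlens}, the Alexander polynomial of such a knot, normalized to be a polynomial with constant term $1$, satisfies
\[ \frac{\Delta_K(t)}{1-t} = \sum_{n \in S_K} t^n \]
for a set $S_K$ of nonnegative integers. Listing $S_K$ in increasing order gives a finite profile $x$, the \emph{profile of $K$}, and $\cl K = [x]$. For the unknot $O$ and the right-handed trefoil $T$,
\[ S_O = \{0, 1, 2, 3, \ldots\}, \qquad S_T = \{0, 2, 3, \ldots\}. \]

Let $D$ be the untwisted, positively clasped Whitehead double of $T$. It is topologically slice by Freedman's theorem \cite{FQ}. Hom \cite{Hom} proved that $\cl D = \cl T$, and that for any pattern $P$ the class $\cl{P(K)}$ of the untwisted satellite depends only on $\cl K$. Hence
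\begin{equation} \label{eqn:double}
\cl{P(D)} = \cl{P(T)},
\end{equation}
while $P(D)$ is topologically concordant to $P(O)$.

\section{Bounds on Tensor Products of Staircases} \label{sec:tensor}

In this section we bound the sum of two staircase classes above and below by staircase classes. For finite profiles $x$ and $y$, put
\[ (x * y)_k = \max_{i+j=k} (x_i + y_j). \]
The sequence $(x*y)_k - k$ is nondecreasing and bounded, so $x * y$ is a finite profile. A form of this convolution was used by Borodzik and Livingston \cite{BL} to compute correction terms.

\begin{lemma} \label{lem:convolution}
For finite profiles $x$ and $y$, we have $[x] + [y] \leq [x * y]$.
\end{lemma}

\begin{proof}
Let $I_x$ be the $\F[U,V]$-submodule of $\F[U, V^{\pm1}]$ generated by the monomials $U^k V^{k - x_k}$, $k \geq 0$. Its minimal generators are the monomials at the corners of $x$. Let $\widetilde C_x$ be the complex over $\F[U,V]$ given by (\ref{eqn:staircase}). Sending $e_{2i}$ to the monomial at the corner $k_i$ makes $\widetilde C_x$ a free resolution of $I_x$, with the odd generators in homological degree one. The resolution is bigraded by the exponents of $U$ and $V$. An element of homological degree $h$ and exponents $(\alpha, \beta)$ has $\gr_U = h - 2\alpha$, and has $\gr_V = h - 2\beta$ up to an overall shift.

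By the definition of $x*y$, we have $I_x I_y = I_{x*y}$. The complex $\widetilde C_x \otimes \widetilde C_y$ is free and lies in nonnegative homological degrees, and its zeroth homology is $I_x \otimes I_y$. By the comparison theorem for resolutions, the multiplication map $I_x \otimes I_y \to I_{x*y}$ lifts to a chain map
\[ \widetilde C_x \otimes \widetilde C_y \to \widetilde C_{x*y} \]
preserving homological degree and exponents. It sends $e_0 \otimes e_0$ to $e_0$, the only homogeneous lift of the monomial $1$. Its reduction modulo $UV$ is therefore a local map.
\end{proof}

The lower bound comes from the subcomplex that appears in the proof of \cite[Lemma 3.1]{HHN}. We do not need it to be a summand.

\begin{lemma} \label{lem:insertion}
Let $y$ and $z$ be finite profiles, let $m$ be a corner of $y$, and let $n$ be the last corner of $z$. Define
\[ w_k = \begin{cases} y_k & k \leq m \\ y_m + z_{k-m} & m \leq k \leq m+n \\ y_{k-n} + z_n & m+n \leq k. \end{cases} \]
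Then $[w] \leq [y] + [z]$.
\end{lemma}

\begin{proof}
Write $e_j$ for the generators of $C_y$, with $e_{2i}$ corresponding to the corner $m$. Write $f_0, \ldots, f_{2l}$ for the generators of $C_z$. Since $e_{2i}$, $f_0$, and $f_{2l}$ are cycles, the elements
\[ e_j \otimes f_0 \ \ (j \leq 2i), \qquad e_{2i} \otimes f_j \ \ (0 \leq j \leq 2l), \qquad e_j \otimes f_{2l} \ \ (j \geq 2i) \]
span a subcomplex of $C_y \otimes C_z$. Its standard sequence is that of $y$ with that of $z$ inserted after $2i$ entries, so it is a copy of $C_w$. Its first generator is $e_0 \otimes f_0$, so the inclusion is a local map.
\end{proof}

\section{Ordering Staircase Classes by Slope} \label{sec:ordering}

For a real number $\lambda > 2$, define a profile $\Gamma^\lambda$ by
\[ \Gamma^\lambda_k = \lfloor \lambda k \rfloor. \]
Every index is a corner of $\Gamma^\lambda$. Let $\Gamma^{\lambda,n}$ be the finite profile that agrees with $\Gamma^\lambda$ through index $n$ and has no later corner. Note that $\Gamma^{\lambda,n} \preceq \Gamma^\lambda$.

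\begin{definition}
Let $H_\lambda$ be the set of $g \in \KL$ such that $|g| \leq [z]$ for some finite profile $z \preceq \Gamma^\lambda$. The \emph{slope} of a knot $K$ is
\[ \Lambda(K) = \inf\{\lambda > 2 \mid \cl K \in H_\lambda\}. \]
\end{definition}

\begin{lemma} \label{lem:subgroup}
Each $H_\lambda$ is a convex subgroup of $\KL$, and $H_\lambda \subset H_{\lambda'}$ for $\lambda < \lambda'$.
\end{lemma}

\begin{proof}
Only closure under addition needs an argument. Suppose that $|g| \leq [x]$ and $|h| \leq [y]$ with $x, y \preceq \Gamma^\lambda$. Then $|g+h| \leq [x*y]$ by Lemma \ref{lem:convolution}. Moreover $x * y \preceq \Gamma^\lambda$, because $\lfloor \lambda i \rfloor + \lfloor \lambda j \rfloor \leq \lfloor \lambda(i+j) \rfloor$.
\end{proof}

\begin{lemma} \label{lem:rational}
The slope of every knot is finite and rational.
\end{lemma}

\begin{proof}
Replacing $K$ by $-K$ if necessary, assume $\cl K > 0$; the case $\cl K = 0$ gives slope $2$. Let $(a_1, \ldots, a_{2n})$ be the standard sequence of $K$. Any finite profile $z \preceq \Gamma^\lambda$ is lexicographically smaller than $\Gamma^{\lambda,k}$ for large $k$, and the standard sequence of $\Gamma^{\lambda,k}$ extends that of $\Gamma^{\lambda,n}$ when $k \geq n$. Since the latter sequence has length $2n$, Theorem \ref{thm:DHST} gives
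\begin{equation} \label{eqn:criterion}
\cl K \in H_\lambda \iff \cl K \leq [\Gamma^{\lambda,n}].
\end{equation}
The right side depends only on $\lfloor \lambda \rfloor, \ldots, \lfloor n\lambda \rfloor$, which are locally constant at irrational $\lambda$. So $\Lambda(K)$ is rational if it is finite.

The standard sequence of $\Gamma^{\lambda,n}$ begins with $(1, 1 - \lfloor \lambda \rfloor)$. Thus (\ref{eqn:criterion}) holds for large $\lambda$ unless $a_1 = 1$ and $a_2 > 0$. Suppose that this exceptional case occurs. Take a reduced model of the knot Floer complex over $\F[U,V]$. Modulo $UV$ it has $C(a_1, \ldots, a_{2n})$ as a summand, and we lift a homogeneous basis adapted to this splitting. For each basis element $f \neq e_1$, both the coefficient of $f$ in $\partial e_2$ and the coefficient of $e_0$ in $\partial f$ are divisible by $U$. Hence the coefficient of $e_0$ in $\partial^2 e_2$ is $UV^{a_2}$ modulo $U^2$, a contradiction.
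\end{proof}

The next two lemmas locate a difference of staircases among the subgroups $H_\lambda$. Both depend only on initial segments of the profiles.

\begin{lemma} \label{lem:upper}
Let $x \geq y$ be finite profiles that agree through index $m$, where $m$ is a corner. Put $x'_k = x_{m+k} - x_m$. If $x' < \Gamma^\lambda$, then $[x] - [y] \in H_\lambda$.
\end{lemma}

\begin{proof}
Let $n$ be the first index with $x'_n \neq \Gamma^\lambda_n$, and put $z = \Gamma^{\lambda,n}$. The profile $w$ of Lemma \ref{lem:insertion} agrees with $x$ before index $m+n$, and $w_{m+n} > x_{m+n}$. Therefore $[y] \leq [x] < [w] \leq [y] + [z]$.
\end{proof}

\begin{lemma} \label{lem:lower}
Let $x$ and $y$ be finite profiles with $x_k = y_k$ for $k < N$ and $x_N > y_N$. Suppose that
\begin{enumerate}
\item $x_{i+k} - x_i \geq \lambda k - 1$ whenever $i + k < N$, and
\item $x_N - x_{N-k} \geq \lambda k$ for $1 \leq k \leq N$.
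\end{enumerate}
Then $[x] - [y]$ is larger than every element of $H_\nu$, for all $2 < \nu < \lambda$.
\end{lemma}

\begin{proof}
Let $z \preceq \Gamma^\nu$ be a finite profile. For $k \geq 1$, the integer $z_k$ is less than $\lambda k$, and so $z_k \leq \lceil \lambda k \rceil - 1$. By (1), $y_i + z_k \leq y_{i+k}$ whenever $i + k < N$. Thus $y * z$ agrees with $x$ before index $N$. By (2), $y_{N-k} + z_k < x_N$ for $1 \leq k \leq N$, and this also holds for $k = 0$. Hence $y * z < x$. Lemmas \ref{lem:lex} and \ref{lem:convolution} give $[y] + [z] < [x]$.
\end{proof}

\section{Floer Complexes of $1$-Bridge Braid Satellites} \label{sec:floer}

We now produce the profiles to which these lemmas will be applied. Following \cite{GLV} and \cite{CH}, we describe a $1$-bridge braid by a line segment. Identify the boundary of the solid torus $W = S^1 \times D^2$ with $\R^2/\Z^2$, the first coordinate being longitudinal. For an integer $p \geq 2$ and an irrational number $\theta > 0$, the segment from $(0,0)$ to $(p, p\theta)$ projects to an embedded arc $\gamma \subset \partial W$. Joining its endpoints by a chord of the disk $\{0\} \times D^2$ gives a pattern $P_{p,\theta}$ of winding number $p$. Orientations are chosen so that it is a positive braid.

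\begin{theorem}[\cite{GLV}, {\cite[Theorem 6.5]{CH}}] \label{thm:Lspace}
The knot $P_{p,\theta}(O)$ is an $L$-space knot. If $K$ is a nontrivial $L$-space knot and $\theta > 2g(K) - 1$, then $P_{p,\theta}(K)$ is an $L$-space knot.
\end{theorem}

In the statement of \cite[Theorem 6.5]{CH}, the inequality is expressed as $q/p \geq 2g(K) - 1$, where $q$ is the twist parameter of the braid; the proof there uses the form above. When the pattern is a torus knot, the result is due to Hedden \cite{Hed}. We need only $K = T$ and $\theta > 1$, in which case the braid contains a positive full twist.

Order the set $\{0, \ldots, p-1\} \times \Z$ by the value of $k + i\theta$ at $(i,k)$. Let $\rho$ be the order-preserving bijection from this set to $\Z$ with $\rho(0,0) = 0$. Then $\rho(i,k) = \rho(i,0) + pk$.

\begin{lemma} \label{lem:semigroup}
If $\theta > 1$ and $K \in \{O, T\}$, then
\[ S_{P_{p,\theta}(K)} = \{\rho(i,k) \mid 0 \leq i < p,\ k \in S_K\}. \]
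\end{lemma}

\begin{proof}
By Theorem \ref{thm:Lspace}, it suffices to compute the Alexander polynomial. Write $S^3 = W \cup W'$ and push the interior of $\gamma$ into $W'$. The complement of this arc in $W'$ is a handlebody. Its fundamental group is free on the meridian $\eta$ of $W$ and a meridian $\xi$ of the arc. The exterior of $P_{p,\theta}(O)$ is obtained from it by attaching a $2$-handle along $\{\delta\} \times \partial D^2$, for small $\delta > 0$.

In $\R^2$, the line $\{\delta\} \times \R$ meets exactly those lifts of $\gamma$ that start at a point $(-i,k)$ with $0 \leq i < p$. It meets such a lift at height $k + (i + \delta)\theta$, and all the crossings have the same sign. The longitude of $W$ is null-homotopic in $W'$, so the meridian of this lift represents $\eta^k \xi \eta^{-k}$. With a suitable orientation of $\xi$, the relator is therefore
\[ R = \Big( \prod_{n=0}^{p-1} \eta^{k_n} \xi \eta^{-k_n} \Big) \eta, \qquad \text{where } \rho(i_n, k_n) = n. \]
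Abelianization sends $\xi$ to $t$ and $\eta$ to $t^{-p}$. Since $i_0, \ldots, i_{p-1}$ is a permutation of $0, \ldots, p-1$, it sends the Fox derivative $\partial R/\partial \xi$ to
\[ \sum_{n=0}^{p-1} t^{n - pk_n} = \sum_{i=0}^{p-1} t^{\rho(i,0)}. \]
Up to a unit, this derivative equals $\Delta_{P_{p,\theta}(O)}(t) \cdot (1-t^p)/(1-t)$. The unit is $1$, because $\rho(i,0) > 0$ for $i > 0$. The satellite formula for the Alexander polynomial now gives
\[ \frac{\Delta_{P_{p,\theta}(K)}(t)}{1-t} = \frac{\Delta_K(t^p)}{1-t^p} \sum_{i=0}^{p-1} t^{\rho(i,0)} = \sum_{k \in S_K} \sum_{i=0}^{p-1} t^{\rho(i,k)}. \qedhere \]
\end{proof}

For the rest of the paper, fix a rational number $\lambda > 2$ and write $\lambda - 1 = a/b$ in lowest terms, so that $a > b \geq 1$. Let $c$ and $d$ be the integers with
\[ ad - bc = 1, \qquad 1 \leq d \leq b. \]
Then $c \geq d$. Set
\[ s = a + 2c, \qquad J = b + 2d, \qquad r = s + a + c, \qquad p = s + J - 1, \qquad \mu = s/J. \]
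We have $3 \leq J < s$, and both $r$ and $p$ lie strictly between $s$ and $2s$. Direct calculation gives
\begin{equation} \label{eqn:determinants}
aJ - bs = 2, \qquad cJ - ds = -1, \qquad (a+c)J - (b+d)s = 1.
\end{equation}
In particular, $rJ \equiv 1 \pmod s$, the integers $s$ and $J$ are coprime, and
\[ 1 \leq \frac cd < \mu < \frac{a+c}{b+d} < \frac ab. \]
For a sufficiently small irrational $\epsilon > 0$, define
\[ P_\pm = P_{p,\, r/s \pm \epsilon}. \]
Both slopes exceed $1$, so Lemma \ref{lem:semigroup} applies to both patterns.

\begin{lemma} \label{lem:crossing}
The patterns $P_+$ and $P_-$ differ by one crossing change in $W$.
\end{lemma}

\begin{proof}
Choose a collar $\partial W \times [0,1]$ whose inner boundary is $\partial W \times \{0\}$. The pattern $P_{p,\theta}$ is isotopic to the union of the arc
\[ u \mapsto \big( (u, u\theta),\, 1 - u/p \big), \qquad 0 \leq u \leq p, \]
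the radial segment $\{(0,0)\} \times [0,1]$, and a chord in the inner solid torus. The first arc is embedded for every $\theta$, and the chord does not degenerate near $\theta = r/s$ because $s \nmid p$. Since $s < p < 2s$, the only singularity as $\theta$ passes $r/s$ occurs when the point $u = s$ crosses the radial segment.
\end{proof}

Call $sk + ir$ the \emph{level} of the pair $(i,k)$. Each integer $n$ is the level of exactly one pair with $0 \leq i < s$. We call this $i$ the \emph{column} $\kappa(n)$ of $n$; it is the residue of $nJ$ modulo $s$. For $K \in \{O, T\}$, define
\begin{gather*}
B = \{n \mid \kappa(n) \leq J-1\}, \qquad Z = \{n \mid \kappa(n) \leq J-2\}, \\
L_K = \{sk + ir \mid 0 \leq i \leq J-1,\ k \in S_K\} \subset B.
\end{gather*}
Finally, put $o = (J-1)r$, and for $n \geq 0$ put
\[ \pi(n) = n + |Z \cap [0,n)|. \]

\begin{lemma} \label{lem:profiles}
Let $x$ and $y$ be the profiles of $P_+(K)$ and $P_-(K)$, where $K \in \{O, T\}$. List the elements of $L_K$ as $n_0 < n_1 < \cdots$, and define $N$ by $n_N = o$. Then:
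\begin{enumerate}
\item $n_k \in Z$ for $k < N$, and $o \notin Z$.
\item $x_k = \pi(n_k)$ whenever $n_k \leq o + s$.
\item $y_k = x_k$ for $k < N$, and $y_N = x_N - 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The smallest element of $L_K$ in column $J-1$ is $o$, which proves (1).

For the slope $r/s \pm \epsilon$, pairs are ordered first by level. Suppose that $(i,k)$ has level $n$ and $i < s$. Since $p - 1 = s + J - 2$, there is a second pair of level $n$ exactly when $n \in Z$, namely $(i+s, k-r)$. It comes immediately after $(i,k)$ for $P_+$ and immediately before it for $P_-$. So for $n \geq 0$, the values of $\rho(i,k)$ for the two patterns are
\[ n + |Z \cap [0,n)| \qquad \text{and} \qquad n + |Z \cap (0,n]|. \]
As $0 \in Z$, these are equal if $n \in Z$, and otherwise the second is smaller by one. A pair with $i \geq J$ and $k \geq 0$ has level at least $Jr > o + s$. Statements (2) and (3) now follow from Lemma \ref{lem:semigroup}.
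\end{proof}

The set $B$ is as evenly spaced as its density allows, and near $o$ the two sets $L_O$ and $L_T$ differ by a single point.

\begin{lemma} \label{lem:beatty}
The elements of $B$, in increasing order, are $\beta_l = o + \lfloor l\mu \rfloor$ for $l \in \Z$, and
\begin{equation} \label{eqn:column}
\kappa(\beta_l) = J - 1 - \big( ls - J\lfloor l\mu \rfloor \big).
\end{equation}
The elements $\beta_l$ with $-J < l \leq 1$ all belong to $L_O$. They all belong to $L_T$ with the one exception of
\[ \beta_{-(b+d)} = o - (a+c) \in Z \setminus L_T. \]
\end{lemma}

\begin{proof}
We have $\kappa(o + h) \equiv J - 1 + hJ \pmod s$. Thus $o + h \in B$ exactly when $ls - J < hJ \leq ls$ for some $l$, that is, when $h = \lfloor l\mu \rfloor$. This proves the first sentence.

Clearly $\beta_0 = o$ lies in both $L_O$ and $L_T$. Let $-J < l \leq 1$ with $l \neq 0$, and write $\beta_l = sk + ir$ with $i = \kappa(\beta_l)$. Then $i \leq J-2$ by (\ref{eqn:column}), and
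\[ sk = (\beta_l - o) + (J-1-i)r, \qquad \beta_l - o > -s. \]
Since $r > s$, we get $k \geq 2$ unless $i = J-2$ and $l < 0$. In that case $\beta_l$ is the unique element of column $J-2$ between $o-s$ and $o$. This element is $o - r + s = o - (a+c)$, and it has $k = 1$. It equals $\beta_{-(b+d)}$ because $(b+d)\mu = a + c - 1/J$ by (\ref{eqn:determinants}).
\end{proof}

\section{A Dense Family of Archimedean Classes} \label{sec:archimedean}

With $P_\pm$ as above, we define
\[ K_\lambda = P_+(D) \cs -P_-(D) \cs -P_+(O) \cs P_-(O). \]
Put $g_K = \cl{P_+(K)} - \cl{P_-(K)}$. By (\ref{eqn:double}),
\begin{equation} \label{eqn:difference}
\cl{K_\lambda} = g_T - g_O.
\end{equation}
We will show that $g_T$ has slope exactly $\lambda$ and that $g_O$ has smaller slope. The point missing from $L_T$ in Lemma \ref{lem:beatty} is what keeps the two terms from cancelling.

We use the following property of Farey neighbors. If $a'd - b'c = 1$ with $b' \geq 1$, and if $h$ and $k \geq 1$ are integers, then
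\begin{equation} \label{eqn:farey}
h/k > c/d \ \text{ and } \ k < b' + d \implies h/k \geq a'/b'.
\end{equation}
Indeed, $k = b'(hd - kc) + d(a'k - b'h)$, so the two expressions in parentheses cannot both be positive.

\begin{lemma} \label{lem:upperknots}
Let $\lambda_0 = 1 + (a+c)/(b+d)$, so that $2 < \lambda_0 < \lambda$. Then $g_T \in H_\lambda$ and $g_O \in H_{\lambda_0}$.
\end{lemma}

\begin{proof}
Let $(a',b') = (a,b)$ if $K = T$, and $(a',b') = (a+c, b+d)$ if $K = O$. In both cases $a'd - b'c = 1$ and $c/d < \mu < a'/b'$. Put $\lambda' = 1 + a'/b'$. We must show that $g_K \in H_{\lambda'}$.

Applying (\ref{eqn:farey}) to $\lceil l\mu \rceil / l$ shows that
\[ \lceil l\mu \rceil = \lceil la'/b' \rceil \qquad \text{for } 0 \leq l \leq b'. \]
By Lemma \ref{lem:beatty}, the elements $\beta_{-b'}, \ldots, \beta_0, \beta_1$ lie in $L_K$, and they are consecutive there because $L_K \subset B$. Use the notation of Lemma \ref{lem:profiles} and set $m = N - b'$, so that $n_{m+l} = \beta_{l-b'}$ for $0 \leq l \leq b'+1$. The profiles $x > y$ agree through index $m$. This index is a corner, since either $m = 0$ or $n_{m-1} \in Z$.

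The elements $\beta_{-b'}, \ldots, \beta_{-1}$ lie in $Z$, and $Z \subset B$. So for $0 \leq l \leq b'$,
\[ x_{m+l} - x_m = \beta_{l-b'} - \beta_{-b'} + l = a' - \lceil (b'-l)a'/b' \rceil + l = \lfloor \lambda' l \rfloor. \]
Since $\beta_0 \notin Z$ and $\lambda' b'$ is an integer,
\[ x_{m+b'+1} - x_m = \lambda' b' + \lfloor \mu \rfloor < \lambda' b' + \lfloor \lambda' \rfloor = \lfloor \lambda'(b'+1) \rfloor. \]
Lemma \ref{lem:upper} now gives $g_K \in H_{\lambda'}$.
\end{proof}

For the lower bound we need to know that $Z$ is sparse.

\begin{lemma} \label{lem:count}
An interval of $h$ consecutive integers contains at most $1 + hb/a$ elements of $Z$.
\end{lemma}

\begin{proof}
An interval of $s$ consecutive integers contains $J-1$ elements of $Z$, and $a(J-1) = bs + 2 - a \leq bs$. After removing such intervals, we may assume that $h < s$. After shrinking, we may assume that the interval is $[\beta_l, \beta_{l+k}]$ with both endpoints in $Z$. Then $0 \leq k < J$, and it suffices to prove that $ak \leq bh$.

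By (\ref{eqn:column}),
\[ (h-1)J - ks = \kappa(\beta_{l+k}) - \kappa(\beta_l) \geq -(J-2), \]
so $hJ - ks \geq 2$. Since $ad - bc = 1$, we can write $(h,k) = u(c,d) + v(a,b)$ with $u, v \in \Z$, and then $u = ak - bh$. By (\ref{eqn:determinants}), we have $2v - u = hJ - ks \geq 2$. If $u \geq 1$, this forces $v \geq 2$, and hence $k \geq d + 2b \geq J$. This is a contradiction, so $u \leq 0$.
\end{proof}

\begin{lemma} \label{lem:lowerknots}
The class $g_T$ is larger than every element of $H_\nu$, for all $2 < \nu < \lambda$.
\end{lemma}

\begin{proof}
We use the notation of Lemma \ref{lem:profiles} with $K = T$ and check the two hypotheses of Lemma \ref{lem:lower}. Since $n_0, \ldots, n_{N-1}$ lie in $Z$,
\begin{equation} \label{eqn:window}
x_{i+k} - x_i \geq n_{i+k} - n_i + k \qquad \text{whenever } i + k \leq N.
\end{equation}

Suppose that $i + k < N$. The interval $[n_i, n_{i+k}]$ contains at least $k+1$ elements of $Z$, so $n_{i+k} - n_i + 1 \geq ka/b$ by Lemma \ref{lem:count}. Together with (\ref{eqn:window}), this gives hypothesis (1).

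For hypothesis (2), put $h = o - n_{N-k}$. By (\ref{eqn:window}), it is enough to show that $h \geq ka/b$. The interval $[o-h, o)$ contains $k$ elements of $L_T$, all of which lie in $Z$. If $h \geq a+c$, then it also contains $o - (a+c) \in Z \setminus L_T$, and Lemma \ref{lem:count} gives $k + 1 \leq 1 + hb/a$. If $h < a+c$, then $n_{N-k} = \beta_{-l}$ for some $l$ with $k \leq l < b+d$. In this case $h/l \geq \mu > c/d$, so $h \geq la/b \geq ka/b$ by (\ref{eqn:farey}).
\end{proof}

\begin{proposition} \label{prop:slope}
The class $\cl{K_\lambda}$ is positive. It lies in $H_\lambda$, and it does not lie in $H_\nu$ for any $2 < \nu < \lambda$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:upperknots}, both terms in (\ref{eqn:difference}) lie in $H_\lambda$. Let $\lambda_0 \leq \nu < \lambda$. Then $g_O \in H_\nu$, while $g_T$ is larger than every element of $H_\nu$ by Lemma \ref{lem:lowerknots}. Hence $g_T - g_O$ is also larger than every element of $H_\nu$. The claim for $\nu < \lambda_0$ follows because the subgroups are nested.
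\end{proof}

\begin{remark}
For $\lambda = 3$ we have $(s, J, r, p) = (4, 3, 7, 6)$ and $\lambda_0 = 5/2$. The profiles of $P_+(T)$ and $P_+(O)$ begin with
\[ (0, 10, 12, 18, 21, 22, \ldots) \qquad \text{and} \qquad (0, 6, 10, 12, 16, 18, 21, 22, \ldots). \]
Those of $P_-(T)$ and $P_-(O)$ begin in the same way, with $20$ in place of $21$. Lemma \ref{lem:upper} is applied at the entry $18$ in the first case and at the entry $16$ in the second.
\end{remark}

\begin{remark}
Let $K_{(i,j)}$ be the knots of \cite[Section 6]{HHN}, with $i \geq 1$. Comparing the staircases found there with (\ref{eqn:criterion}) gives $\Lambda(K_{(i,j)}) = i+2$ for $j \geq 0$, and $\Lambda(K_{(i,j)}) = i + 1 + 1/(1-j)$ for $j \leq 0$. So for $j < 0$ there is a copy of $\Q$ between the classes of $K_{(i,j)}$ and $K_{(i,j+1)}$.
\end{remark}

It remains to assemble the proofs of the two theorems.

\begin{proof}[Proof of Theorem \ref{thm:main}]
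Let $2 < \lambda < \lambda'$ be rational. By Proposition \ref{prop:slope}, the convex subgroup $H_\lambda$ contains $\cl{K_\lambda}$ but not $\cl{K_{\lambda'}}$, and both classes are positive. Thus $\cl{K_\lambda} \ll \cl{K_{\lambda'}}$ by (\ref{eqn:convex}).

Since $P_\pm(D)$ is topologically concordant to $P_\pm(O)$, the knot $K_\lambda$ is topologically slice. By Lemma \ref{lem:crossing}, one crossing change turns $P_+(D)$ into $P_-(D)$, and one crossing change of the opposite sign turns $-P_+(O)$ into $-P_-(O)$. Together they turn $K_\lambda$ into a smoothly slice knot. So $K_\lambda$ bounds an immersed disk in $B^4$ with two double points of opposite signs. Removing them with a tube produces an embedded oriented surface of genus one. Since $\cl{K_\lambda} \neq 0$, the slice genus of $K_\lambda$ is exactly one.

By Cantor's theorem, every countable totally ordered set embeds in $\Q \cap (2, \infty)$. Conversely, the indexing set is countable because there are only countably many knots.
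\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slope}]
The $H_\lambda$ are nested convex subgroups. Hence $\Lambda(K)$ depends only on the Archimedean class of $\cl K$, and (1) follows from Lemma \ref{lem:subgroup} and (\ref{eqn:convex}). Statement (2) follows from Lemma \ref{lem:rational}, Proposition \ref{prop:slope}, and the equality $\Lambda(O) = 2$.

For (3), the subgroups $\cC_\lambda$ exhaust $\cC$ by Lemma \ref{lem:rational}. Consider the knots $K_\nu$ with $\nu \in \Q \cap (\lambda, \lambda')$. A nontrivial linear combination of them is Archimedean equivalent to the knot of largest index that occurs in it, so its slope lies strictly between $\lambda$ and $\lambda'$. These knots therefore freely generate a subgroup $\Z^\infty$ of $\cC_{\lambda'}/\cC_\lambda$.
\end{proof}

\end{document}
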